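\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\Tr{{\rm Tr\,}}
\def\TrQ{{\rm Tr}_Q}
\def\Det{{\rm Det}}
\def\Var{{\rm Var\,}}
\def\H{{\cal H}}
\def\cN{{\cal N}}
\def\cO{{\cal O}}
\def\cL{{\cal L}}
\def\an{{\sf a}}
\def\E{{\rm E}}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\pf{\noindent{\sl Proof : }}
\def\qed{\hfill$\Box$\medskip}
\begin{document}

\title{Sharp Equivalence of Ensembles\\ for the Fermion/Boson Random Point Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the canonical and the grand canonical states of free fermions or bosons on a subsystem, in trace norm. For an arbitrary one-particle operator and an arbitrary subsystem, as the variance of the particle number diverges, the two become indistinguishable if and only if the subsystem carries a vanishing fraction of the Fisher information on the chemical potential. For fermions, and for bosons with bounded occupation numbers, this fraction is also the order of the distance. In a periodic box of volume $V$, the canonical point process converges locally in total variation at every density. Without condensation, the error on a large window $\Lambda$ is of order $|\Lambda|/V$, and we find its asymptotic constant. With condensation, the approximation survives on much larger windows. In three dimensions it holds on the complement of a cube of side $\ell$ if and only if $\ell\gg V^{4/15}$.
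\end{abstract}

\section{Introduction}

The positions of $N$ free particles in thermal equilibrium have a joint density proportional to $\det_\alpha(G(x_i,x_j))$. Here $G$ is the one-particle Boltzmann operator, and $\det_\alpha$ is the determinant for fermions ($\alpha=-1$) and the permanent for bosons ($\alpha=1$). Tamura and Ito \cite{TI} proved that in the thermodynamic limit these processes converge weakly to the processes with Laplace transforms
\begin{equation}
 \E[e^{-\langle f,\xi\rangle}]=\Det(1+\alpha K_f)^{-1/\alpha},
 \qquad K_f=\sqrt{1-e^{-f}}\,K\sqrt{1-e^{-f}},
\label{lap}
\end{equation}
for which we refer to \cite{ST}. They deduced this from an abstract theorem \cite[Theorem 3.1]{TI}. That theorem deals with a fixed test function, assumes convergence of the one-particle data, excludes critical and supercritical bosons, and gives no rate.

The weak limit in the condensed phase was found in \cite{TI2} and identified as a Cox process in \cite{E}. Its description by loops and interlacements is developed in \cite{AFY,V1}, and fluctuations of the critical gas are studied in \cite{V2}. There are also quantitative results. Inclusion probabilities of fixed order for determinantal processes of fixed and of varying size are compared in \cite{BAT}. For quantum lattice systems, \cite{BC,Ta} compare the microcanonical and the canonical states on blocks whose volume is a fractional power of the total volume. The supplement of \cite{XMCW} approximates the condensed canonical lattice gas in trace norm on two cubes of side $o(L)$, where $L$ is the side of the box. Trace norm and Cox approximations for a weakly interacting grand canonical gas are proved in \cite{DNR}.

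Our model for a complete answer is the theorem of Diaconis and Freedman \cite{DF}. If $n$ independent variables from a regular exponential family are conditioned on their sum, the law of $k$ of them changes by $(\sqrt{2/\pi e}+o(1))k/n$ in variation norm, for $1\ll k\ll n$. In a quantum gas the independent variables are the occupation numbers of the modes, and these do not commute with the observables of a window.

The aim here is to obtain a result of the same precision for quantum gases. Theorem \ref{gthm} gives a necessary and sufficient condition for the equivalence of ensembles on a subsystem, with no assumption on $G$ or on the subsystem. It also gives the order of the error and its constant when the occupation numbers are bounded. Theorem \ref{cthm} treats a condensate. Both theorems concern the reduced quantum states, and hence every measurement in the window.

As in \cite{TI}, we extract the canonical ensemble by a contour integral. The additional step is to estimate the operator-valued integrand in trace norm. For fermions we use a determinant identity. For bosons we use an operator form of the familiar separation of the Feynman cycles which meet the window from those which do not. The condensed phase is handled by a commutator estimate outside the window.

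Section 2 states the results for the periodic box. Section 3 contains the general theorems and their proofs, and Section 4 applies them to the box. Section 5 returns to the other systems of \cite{TI}. Two scalar estimates are placed in the Appendix.

\section{Fermion and boson processes}

Let $\Lambda_L=[-L/2,L/2]^d$, $V=L^d$ and $G_L=e^{\beta\triangle_L}$, where $\triangle_L$ is the periodic Laplacian. Let $\mu_{L,N}$ be the process of $N$ points with density proportional to $\det_\alpha(G_L(x_i,x_j))$. We take the limit
\[
 L\to\infty,\qquad N/V\to\rho\in(0,\infty).
\]
The grand canonical process $\mu^{\rm gc}_{L,N}$ is given by (\ref{lap}) with $K_L=z_NG_L(1-\alpha z_NG_L)^{-1}$, where $z_N$ is fixed by $\Tr K_L=N$. We write $\|\mu-\nu\|_\Lambda\in[0,2]$ for the variation norm of the difference of the restrictions of two processes to $\Lambda$. Finally, put
\[
 \rho_c=\int_{\R^d}\frac{dp}{(2\pi)^d}\,\frac1{e^{\beta|p|^2}-1}\in(0,\infty].
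\]
Constants in this section may depend on $d,\beta,\rho$.

\subsection{Fermions, and bosons of low density}

Let $\mu_\rho$ be given by (\ref{lap}) on $\R^d$ with $K=ze^{\beta\triangle}(1-\alpha ze^{\beta\triangle})^{-1}$, where $z$ is fixed by $K(x,x)=\rho$.

\begin{thm}\label{low}
Let $\alpha=-1$, or let $\alpha=1$ and $\rho<\rho_c$. Fix $0<\kappa<1$. There are $c,C>0$ such that, for large $L$ and every measurable $\Lambda\subset\Lambda_{\kappa L}$,
\[
 \|\mu_{L,N}-\mu_{N/V}\|_\Lambda\leqslant C\,\frac{1+|\Lambda|}V,
 \qquad
 \|\mu_{L,N}-\mu_{N/V}\|_\Lambda\geqslant c\,\frac{|\Lambda|}V\quad\mbox{if }|\Lambda|\geqslant C .
\]
If $\Lambda=\ell\Lambda_0$ for a fixed bounded set $\Lambda_0$ of positive measure, with $\ell\to\infty$ and $\ell/L\to0$, then
\[
 \|\mu_{L,N}-\mu_{N/V}\|_\Lambda=\Big(\sqrt{\frac2{\pi e}}+o(1)\Big)\frac{|\Lambda|}V .
\]
With $\mu^{\rm gc}_{L,N}$ in place of $\mu_{N/V}$, the same holds for all $\Lambda\subset\Lambda_L$.
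\end{thm}

\subsection{Bosons of critical and high density}

Let $\alpha=1$ and $d\geqslant3$. For $\rho\geqslant\rho_c$, let $\mu_\rho$ be the process of \cite{TI2}. Its Laplace transform is
\begin{equation}
 \Det(1+K_f)^{-1}\exp\Big(-\rho_0\big\langle\sqrt{1-e^{-f}},(1+K_f)^{-1}\sqrt{1-e^{-f}}\big\rangle\Big)
\label{bec}
\end{equation}
with $K=e^{\beta\triangle}(1-e^{\beta\triangle})^{-1}$ and $\rho_0=\rho-\rho_c$.

Let $K_L'$ be equal to $G_L(1-G_L)^{-1}$ on the functions of mean zero, and to $0$ on the constants. For $\rho>\rho_c$, define $\mu^{\rm cond}_{L,N}$ by (\ref{bec}) with $K=K_L'$ and $\rho_0=(N-\Tr K_L')/V$. Put
\[
 v_L=\Tr K_L'(1+K_L')\asymp
 \begin{cases}L^4&(d=3),\\ L^4\log L&(d=4),\\ L^d&(d\geqslant5).\end{cases}
\]

\begin{thm}\label{high}
{\rm(i)} If $\rho\geqslant\rho_c$, then $\|\mu_{L,N}-\mu_\rho\|_\Lambda\to0$ for every bounded $\Lambda$.

{\rm(ii)} Let $d=3$, $\rho=\rho_c$ and $N\leqslant\rho_cV+O(L^2)$. If $\Lambda\subset\Lambda_L$ is a cube of side $\ell\geqslant1$, then $\|\mu_{L,N}-\mu^{\rm gc}_{L,N}\|_\Lambda=O((\ell/L)^{1/2})$. This distance tends to $0$ if and only if $\ell/L\to0$.

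{\rm(iii)} Let $\rho>\rho_c$. If $\Lambda_L\setminus\Lambda$ contains a cube of side $\ell\geqslant1$, then for large $L$
\[
 \|\mu_{L,N}-\mu^{\rm cond}_{L,N}\|_\Lambda\leqslant C\,(v_L/\ell^{d+2})^{1/4}.
\]
If $\Lambda$ is the complement of that cube, the distance tends to $0$ if and only if $\ell^{d+2}/v_L\to\infty$.
\end{thm}

\noindent{\sl Remark : } Without condensation, a window which fills a positive fraction of the box detects that $N$ is fixed. With condensation in $d=3$, it is not detected even by a window which misses only a cube of side $\ell\gg L^{4/5}$.

\section{Equivalence of ensembles}

\subsection{A general framework}

Let $\H$ be a separable complex Hilbert space. On its fermion ($\alpha=-1$) or boson ($\alpha=1$) Fock space we use the second quantizations $\Gamma(\cdot)$, $d\Gamma(\cdot)$ and the number operator $\cN$. The trace norm is $\|\cdot\|_1$ and the Hilbert--Schmidt norm is $\|\cdot\|_2$.

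Let $G\geqslant0$ be of trace class. The canonical state $\gamma_N$ is the normalization of $1_{\{\cN=N\}}\Gamma(G)$. It does not change when $G$ is multiplied by a constant. We absorb the fugacity into $G$ and assume
\[
 K=G(1-\alpha G)^{-1}\geqslant0,\qquad \Tr K=N .
\]
The grand canonical state is $\omega=\omega[K]=\Gamma(G)/\Tr\Gamma(G)$. It satisfies
\[
 \Tr\omega\Gamma(W)=\Det(1-\alpha(W-1)K)^{-\alpha}.
\]
Under $\omega$, the number $\cN$ is a sum of independent Bernoulli or geometric variables, whose means are the eigenvalues of $K$. Put
\[
 D=K(1+\alpha K),\qquad v=\Tr D=\Var\cN,\qquad
 m=\begin{cases}1&(\alpha=-1),\\ 1+\|K\|&(\alpha=1).\end{cases}
\]

A subsystem is given by an orthogonal projection $P$; we put $Q=1-P$. The Fock space factorizes over $P\H\oplus Q\H$. We write $\TrQ$ for the partial trace and $\omega^P=\TrQ\,\omega$. Thus $\omega^P=\omega[k]$, where $k=PKP$ on $P\H$. The quantity to be estimated is
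\[
 \Delta=\|\gamma_N^P-\omega^P\|_1 .
\]
Let $\Delta^\#\leqslant\Delta$ be the variation distance of the two laws of $\cN_P=d\Gamma(P)$. If $P$ is multiplication by the indicator of $\Lambda$, the distance of the two point processes on $\Lambda$ lies between $\Delta^\#$ and $\Delta$.

For bounded self-adjoint $X=PXP$, the covariance of $d\Gamma(X)$ with $\cN$ under $\omega$ is $\Tr XD$. Its variance is $w(X)=\Tr XKX(1+\alpha K)$. We define
\begin{equation}
 I=\sup_X\frac{(\Tr XD)^2}{w(X)}\leqslant v,\qquad a=\Tr PD,\qquad b=\|QKP\|_2^2 .
\label{defI}
\end{equation}
Note that $w(P)=a-\alpha b$. The number $I$ is the quantum Fisher information \cite{BCa} of $\omega^P$ with respect to the logarithm of the fugacity, and $v$ is that of $\omega$. Its analogue for the temperature is studied in \cite{DDG}. We shall use only the definition (\ref{defI}).

\begin{thm}\label{gthm}
Let $\alpha=\pm1$.

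{\rm(i)} Along any sequence of data $(\H,G,N,P)$ with $v\to\infty$,
\[
 \Delta\to0\quad\mbox{if and only if}\quad I/v\to0 .
\]

{\rm(ii)} There are $c,C>0$, depending only on an upper bound for $m$ and thus absolute for fermions, such that
\[
 \Delta\leqslant C\,\frac{1+I}v,\qquad\qquad \Delta\geqslant c\,\frac Iv\quad\mbox{if }I\geqslant C .
\]

{\rm(iii)} If $m$ is bounded, $a\to\infty$, $a/v\to0$ and $b/a\to0$, then both $\Delta$ and $\Delta^\#$ equal $(\sqrt{2/\pi e}+o(1))\,a/v$.
\end{thm}

\noindent{\sl Remark : } The proof gives two more facts about $\Delta^\#$. The lower bound in (ii) holds for $\Delta^\#$ when $a$ and $w(P)$ are comparable with $I$, with constants depending also on the ratios. For bosons, $\liminf\Delta^\#>0$ whenever $v\to\infty$ and $\liminf a/v>0$.

\medskip

We prepare the proof by several lemmas. Put
\[
 F(\theta)=\TrQ(\omega e^{i\theta(\cN-N)}),\qquad \chi(\theta)=\Tr F(\theta),\qquad \Phi(\theta)=F(\theta)/\chi(\theta).
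\]
Then
\begin{equation}
 \gamma_N^P=\int_{-\pi}^{\pi}F(\theta)\,d\theta\Big/\int_{-\pi}^{\pi}\chi(\theta)\,d\theta .
\label{four}
\end{equation}
A subscript $\tau$ indicates that $G$ is replaced by $e^\tau G$. Thus $\Phi(\theta-i\tau)=\Phi_\tau(\theta)$ and $\Phi(-i\tau)=\omega_\tau^P$. The next three lemmas do not use that $\Tr K$ is an integer, so they also apply to $e^\tau G$.

\begin{lem}\label{ident}
{\rm(i)} Let $W$ be unitary and $Y=(1+\alpha K)^{1/2}(1-W)K^{1/2}$. Then
\[
 |\Tr\omega\Gamma(W)|^2=\Det(1+\alpha Y^*Y)^{-\alpha}.
\]

{\rm(ii)} Let $G_Q=QGQ$. Suppose that $1-\alpha\zeta G_Q$ is invertible and, for bosons, that $|\zeta|\,\|G\|<1$. Then
\begin{gather*}
 \TrQ\Gamma(\zeta G)=\Det(1-\alpha\zeta G_Q)^{-\alpha}\,\Gamma(M(\zeta)),\\
 M(\zeta)=\zeta PGP+\alpha\zeta^2PGQ(1-\alpha\zeta G_Q)^{-1}QGP .
\end{gather*}
\end{lem}
\pf (i) The operator $T=1+\alpha K^{1/2}(1-W)K^{1/2}$ satisfies $T^*T=1+\alpha Y^*Y$, because $(1-W)^*(1-W)=2-W-W^*$.

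(ii) For bosons, $\|M(\zeta)\|\leqslant\|M(|\zeta|)\|<1$, since $1-M(|\zeta|)$ is a Schur complement of $1-|\zeta|G$. By Schur's determinant formula, both sides have the same trace against $\Gamma(A)$ for every contraction $A$ on $P\H$. These operators separate the trace class operators commuting with $\cN_P$. \qed

\begin{lem}\label{fer}
Let $\alpha=-1$. There is $X_*=PX_*P$ with $0\leqslant X_*\leqslant1$ and $I=\Tr X_*D=w(X_*)$. In particular $I\leqslant a$. Moreover $I_\tau\leqslant e^{3|\tau|}I$, and for real $\theta$
\[
 \|F(\theta)\|_1\leqslant e^{-(1-\cos\theta)(v-I)},\qquad\quad
 \|\Phi(\theta)\|_1\leqslant e^{2I\theta^2}\quad(|\theta|\leqslant\pi/2).
\]
\end{lem}
\pf Work in an eigenbasis of $k$, with eigenvalues $k_i$. Put $q_{ij}=\frac12(k_i(1-k_j)+k_j(1-k_i))$. For normal $X=PXP$ we have
\[
 \|(1-K)^{1/2}XK^{1/2}\|_2^2=\sum_{i,j}q_{ij}|X_{ij}|^2 .
\]
On the indices with $k_i>0$, define $(\cL E)_{ij}=E_{ij}/q_{ij}$. With $g_i=k_i/(1-k_i)$,
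\[
 q_{ij}^{-1}=\frac2{(1-k_i)(1-k_j)(g_i+g_j)} .
\]
This is a positive definite kernel, so $\cL$ preserves positivity. Also $\cL(k(1-k))=1$, and $E=PDP$ satisfies $0\leqslant E\leqslant k(1-k)$. Hence $X_*=\cL E$ lies between $0$ and $1$. The Schwarz inequality gives $I=\Tr E\cL E=w(X_*)$.

If $0\leqslant D'\leqslant\kappa D$ and $E'=PD'P$, positivity of $\cL$ gives $\Tr E'\cL E'\leqslant\kappa^2I$. Therefore, for normal $X=PXP$,
\begin{equation}
 |\Tr XD'|\leqslant\kappa\sqrt I\,\|(1-K)^{1/2}XK^{1/2}\|_2 .
\label{dual}
\end{equation}
Since $D_\tau\leqslant e^{|\tau|}D$ and $w_\tau(X)\geqslant e^{-|\tau|}w(X)$, we get $I_\tau\leqslant e^{3|\tau|}I$.

By polar decomposition and finite rank approximation, $\|\Gamma(M)\|_1=\sup_U|\Tr\Gamma(U)\Gamma(M)|$, where $U$ runs over the unitary operators on $P\H$. Lemma \ref{ident} thus gives, for $|\theta|<\pi$,
\[
 \|F(\theta)\|_1^2=\sup_U\Det(1-Y^*Y),\qquad Y=Y_0+Z .
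\]
Here $Y_0=(1-e^{i\theta})D^{1/2}$, $Z=e^{i\theta}(1-K)^{1/2}XK^{1/2}$, and $X=(1-U)\oplus0$ is normal. By (\ref{dual}),
\[
 \|Y\|_2^2\geqslant|1-e^{i\theta}|^2v-2|1-e^{i\theta}|\sqrt I\,\|Z\|_2+\|Z\|_2^2\geqslant|1-e^{i\theta}|^2(v-I).
\]
This proves the bound on $F$.

For $|\theta|\leqslant\pi/2$, the operator $R=(1-Y_0^*Y_0)^{-1}$ is a function of $K$ with $1\leqslant R\leqslant2$. Use the concavity of $\log\Det$, and then (\ref{dual}) with $D'=RD$:
\begin{align*}
 \log\frac{\Det(1-Y^*Y)}{\Det(1-Y_0^*Y_0)}
 &\leqslant-\Tr R(Y_0^*Z+Z^*Y_0+Z^*Z)\\
 &\leqslant4|\theta|\sqrt I\,\|Z\|_2-\|Z\|_2^2\leqslant4I\theta^2 .
\end{align*}
The denominator is $|\chi(\theta)|^2$, so the bound on $\Phi$ follows. \qed

For bosons we need more notation. Put $B=1+K=(1-G)^{-1}$, and $B_P=1+k$ on $P\H$. The operator $U=B^{1/2}PB_P^{-1/2}$ is an isometry of $P\H$ into $\H$. Put
\[
 \Pi=UU^*,\qquad \Xi=U^*KU=B_P^{-1/2}PDPB_P^{-1/2},\qquad h=\|\Xi\|_2^2 .
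\]
Let $T$ be a random variable distributed as the particle number in the grand canonical state of $G_Q$, and let $J=v-\Var T$.

\begin{lem}\label{bos}
Let $\alpha=1$.

{\rm(i)} There are operators $R_n\geqslant0$ with $\sum_nR_n=\omega^P$ and
\begin{equation}
 \TrQ(\omega\zeta^{\cN})=\E[\zeta^T]\sum_{n\geqslant0}\zeta^nR_n .
\label{loop}
\end{equation}
A variable $S$ with ${\rm Prob}(S=n)=\Tr R_n$ has variance $J$. For real $\theta$,
\[
 \|F(\theta)\|_1\leqslant|\E e^{i\theta T}|,\qquad \|\Phi(\theta)\|_1\leqslant e^{J\theta^2/2}.
\]

{\rm(ii)} We have $\max(a,h)\leqslant I\leqslant J\leqslant2\Tr\Pi D\leqslant2ma$ and $J\leqslant a+h+2\sqrt{hv}$.

{\rm(iii)} With an absolute constant $C$, we have $\Delta\leqslant C\sqrt{(1+J)/v}$.
\end{lem}
\pf (i) The Taylor coefficients of $M(\zeta)$ are $PGP$ and $PGQG_Q^{n-2}QGP$ $(n\geqslant2)$. They are positive operators. So are the Taylor coefficients of its tensor powers, and hence those of $\Gamma(M(\zeta))$. Lemma \ref{ident}(ii) now gives (\ref{loop}).

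Taking the trace, we see that $\cN$ is distributed as $S+T$ with $S$ and $T$ independent. Moreover
\[
 \log\E\zeta^S=\sum_{n\geqslant1}(\zeta^n-1)\nu_n,\qquad \nu_n=(\Tr G^n-\Tr G_Q^n)/n\geqslant0 .
\]
Hence $J=\sum n^2\nu_n$ and $|\E e^{i\theta S}|\geqslant e^{-J\theta^2/2}$. The two norm bounds follow from (\ref{loop}).

(ii) The choice $X=P$ gives $I\geqslant a$, since $w(P)\leqslant a$. The choice $X=B_P^{-1}PDPB_P^{-1}$ has $\Tr XD=h$ and $w(X)\leqslant\Tr(XB_P)^2=h$, so $I\geqslant h$. For $Y=d\Gamma(X)-\Tr XK$, (\ref{loop}) and the Schwarz inequality give
\[
 (\Tr XD)^2=\Big(\sum_n(n-\E S)\Tr R_nY\Big)^2\leqslant J\,w(X).
\]
Thus $I\leqslant J$.

The isometry $U'=B^{-1/2}Q(QB^{-1}Q)^{-1/2}$ has range $\Pi^\perp\H$, and $U'^*KU'=G_Q(1-G_Q)^{-1}$. Consequently
\[
 J=\Tr\Pi K+\|K\|_2^2-\|\Pi^\perp K\Pi^\perp\|_2^2=\Tr\Xi+h+2\|\Pi K\Pi^\perp\|_2^2 .
\]
The remaining inequalities follow from $\Tr\Pi K=\Tr\Xi\leqslant a$, from $\Tr\Pi K^2=h+\|\Pi K\Pi^\perp\|_2^2$, and from
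\[
 \|\Pi K\Pi^\perp\|_2^2\leqslant\|\Pi K\Pi\|_2\|\Pi^\perp K\Pi^\perp\|_2\leqslant\sqrt{hv},
\]
which holds because $K\geqslant0$.

(iii) We may assume that $(1+J)/v$ is small. Let $q$ be the law of $T$, and let $n_*$ be an integer nearest to $\E T=N-\E S$. By Lemma \ref{logc},
\[
 q(n_*)\geqslant cv^{-1/2},\qquad \E|q(N-S)-q(n_*)|\leqslant C(1+\sqrt J)/v .
\]
By (\ref{loop}), $\gamma_N^P=\sum_nq(N-n)R_n/\E q(N-S)$. Therefore
\[
 \Delta\leqslant\frac{2\,\E|q(N-S)-q(n_*)|}{\E q(N-S)}\leqslant C\,\frac{1+\sqrt J}{\sqrt v}.
\]
\qed

In the next two lemmas the constants depend on an upper bound for $m$.

\begin{lem}\label{expand}
There is $r>0$ such that $\Phi$ is analytic on $|\theta|\leqslant2r$ and satisfies $\|\Phi(\theta)\|_1\leqslant e^{CI({\rm Re}\,\theta)^2}$ there. If $I\leqslant cv$ and $v\geqslant C$, then $\|\Phi''(0)\|_1\leqslant C(1+I)$ and
\begin{equation}
 \Big\|\gamma_N^P-\omega^P-\frac{\Phi''(0)}{2v}\Big\|_1\leqslant C\,\frac{1+\sqrt I}v+C\Big(\frac{1+I}v\Big)^{3/2}.
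\label{exp}
\end{equation}
\end{lem}
\pf The first assertion follows from Lemmas \ref{fer} and \ref{bos} applied to $e^\tau G$. For bosons, note that $J_\tau\leqslant2m_\tau a_\tau\leqslant CI$ when $|\tau|$ is small. Cauchy's estimate on discs of radius $\min(r,I^{-1/2})$ gives
\[
 \|\Phi^{(j)}(\theta)\|_1\leqslant C(1+I)^{j/2}e^{CI\theta^2}\qquad(-r\leqslant\theta\leqslant r,\ j\leqslant3).
\]
Let $I\leqslant cv$ with $c$ small. The same two lemmas, together with Lemma \ref{chi}, show that $\|F(\theta)\|_1\leqslant e^{-c'v\theta^2}$ on $[-\pi,\pi]$. So the part $|\theta|\geqslant r$ of (\ref{four}) is exponentially small in $v$. On $|\theta|\leqslant r$, write $F=\chi\Phi$ and expand $\Phi$ to second order. The remainder is at most $C(1+I)^{3/2}|\theta|^3e^{CI\theta^2}$. Integration against $\chi$, by Lemma \ref{chi}, gives (\ref{exp}). \qed

\begin{lem}\label{clt}
Consider a sequence with $m$ bounded and $I\to\infty$. Let $X=PXP$ satisfy $0\leqslant X\leqslant1$, with $X=P$ for bosons. Suppose that $\Tr XD\asymp w\asymp I$, where $w=w(X)$, and that $\Tr XD/\sqrt{wI}\to g$. Put $\hat Y=(d\Gamma(X)-\Tr XK)/\sqrt w$. Then
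\[
 \Tr e^{i\hat Y}\Phi(u/\sqrt I)\to e^{-gu-1/2}
\]
locally uniformly in $u\in\C$.
\end{lem}
\pf For small complex $s$, put $T(s)=1-\alpha K^{1/2}(e^{sX}-1)K^{1/2}$ and $\psi(s)=\log\Tr\omega\Gamma(e^{sX})=-\alpha\log\Det T(s)$. Differentiation gives
\[
 \psi'(s)-\Tr XK=\Tr T(s)^{-1}K^{1/2}X(1+\alpha K)(e^{sX}-1)K^{1/2}.
\]
We have $\|(1+\alpha K)^{1/2}(e^{sX}-1)K^{1/2}\|_2^2\leqslant Cw$. This is clear for $X=P$. For fermions it follows from the identity
\[
 \|(1-K)^{1/2}AK^{1/2}\|_2^2=\Tr A^*AD+\tfrac12\|[A,K]\|_2^2\qquad(A\mbox{ normal})
\]
and from $\|[e^{sX},K]\|_2\leqslant C\|[X,K]\|_2$. Hence $\psi'(s)-\Tr XK=O(w)$ on a fixed disc, and $\psi'''=O(w)$ on a smaller one.

Apply this to $\omega_\tau$ with $\tau=y/\sqrt I$, for fixed real $y$. The operators $K$, $1+\alpha K$ and $D$ change by factors $1+O(\tau)$ in the operator order. Since $X\geqslant0$, the mean of $\hat Y$ tends to $gy$ and its variance tends to $1$. So $\Tr\omega_\tau e^{i\hat Y}\to e^{igy-1/2}$, which is the assertion at $u=-iy$. Lemma \ref{expand} and Vitali's theorem extend it to all $u$. \qed

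\noindent{\sl Proof of Theorem \ref{gthm}(ii) : }
The upper bound follows from Lemma \ref{expand} if $I\leqslant cv$ and $v\geqslant C$. Otherwise it follows from $\Delta\leqslant2$.

For the lower bound, take $X=X_*$ for fermions and $X=P$ for bosons. In the latter case $a/m\leqslant w(P)\leqslant a\leqslant I\leqslant2ma$. So $\Tr XD$ and $w$ are comparable with $I$ in both cases. This is all that we use, so the argument also covers the Remark.

If the bound were false, there would be a sequence with $I\to\infty$ and
\begin{equation}
 (v/I)\,\Tr e^{i\hat Y}(\gamma_N-\omega)\to0 .
\label{contra}
\end{equation}
We may assume that $I/v\to t\in[0,1]$ and that Lemma \ref{clt} applies with some $g>0$. If $t=0$, then by (\ref{exp}) the expression in (\ref{contra}) tends to $g^2e^{-1/2}/2$. This is a contradiction.

Let $t>0$. Apply Lemma \ref{ident}(i) to $W=e^{i\theta}e^{iX/\sqrt w}$. We have $\|Y\|\leqslant2m$ and
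\[
 \sqrt v\,\|Y\|_2\geqslant|\Tr D(1-W)|\geqslant(|1-e^{i\theta}|-w^{-1/2})\,v .
\]
Hence $|\Tr e^{i\hat Y}F(\theta)|\leqslant\exp(-cv(|1-e^{i\theta}|-w^{-1/2})_+^2)$. Since $v/w$ is bounded, dominated convergence applies to (\ref{four}) in the variable $x=\theta\sqrt v$. It yields
\[
 \Tr e^{i\hat Y}\gamma_N\to\int_\R e^{-x^2/2-g\sqrt t\,x-1/2}\frac{dx}{\sqrt{2\pi}}=e^{(g^2t-1)/2}.
\]
As $\Tr e^{i\hat Y}\omega\to e^{-1/2}$, this again contradicts (\ref{contra}). \qed

\noindent{\sl Proof of Theorem \ref{gthm}(iii) : }
Here $w=w(P)\sim a$ and $I\asymp a$. Put $\Psi(\theta)=e^{i\theta\cN_P}\omega^P/\Tr(e^{i\theta\cN_P}\omega^P)$. By Lemma \ref{chi}, applied to the states $e^{\tau\cN_P}\omega^P$ after normalization, $\|\Psi(\theta)\|_1\leqslant e^{Ca({\rm Re}\,\theta)^2}$ on a fixed disc.

For small real $\tau$, put $\epsilon=\alpha(e^\tau-1)$. Then $\Phi(-i\tau)=\omega[A_1]$ and $\Psi(-i\tau)=\omega[A_0]$, where
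\[
 A_1=e^\tau PK(1-\epsilon K)^{-1}P,\qquad A_0=e^\tau k(1-\epsilon k)^{-1}.
\]
Block inversion gives
\[
 A_1-A_0=e^\tau\epsilon\,(1-\epsilon k)^{-1}PKQ(1-\epsilon K)^{-1}QKP(1-\epsilon k)^{-1}.
\]
The relative entropy of these two states is ${\cal S}(A_1,A_0)-\alpha{\cal S}(1+\alpha A_1,1+\alpha A_0)$, where
\[
 {\cal S}(A,A')=\Tr[A\log A-A\log A'-A+A'].
\]
Klein's inequality gives $0\leqslant{\cal S}(A,A')\leqslant\|A'^{-1/2}(A-A')\|_2^2$. Now $PKQKP\leqslant\|K\|k$, and for fermions also $PKQKP\leqslant1-k$. So the relative entropy is at most $C\tau^2b$.

By Pinsker's inequality, $\|\Phi(u/\sqrt a)-\Psi(u/\sqrt a)\|_1\to0$ for imaginary $u$. Vitali's theorem, applied after pairing with any sequence of observables of norm one, gives $\|\Phi''(0)-\Psi''(0)\|_1=o(a)$. Thus (\ref{exp}) becomes
\[
 \gamma_N^P-\omega^P=\frac{w-(\cN_P-\Tr k)^2}{2v}\,\omega^P+o(a/v)
\]
in trace norm. The variable $(\cN_P-\Tr k)/\sqrt w$ converges in law, together with its second moment, to a standard normal variable $Z$. Since $\frac12\E|1-Z^2|=\sqrt{2/\pi e}$, both assertions follow. \qed

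\noindent{\sl Proof of Theorem \ref{gthm}(i) : }
For fermions this follows from (ii). For bosons, $I/v\to0$ implies $J/v\to0$ and then $\Delta\to0$, by Lemma \ref{bos}.

Conversely, suppose that $I/v$ stays away from $0$ along a subsequence. By Lemma \ref{bos}(ii) we may assume that $h\geqslant\varepsilon v$ throughout, or that $a\geqslant\varepsilon v$ throughout, for some $\varepsilon>0$. We construct an observable which separates the two states.

Let $X=PXP\geqslant0$ be such that $\Theta=B_P^{1/2}XB_P^{1/2}$ has norm less than $1$. Put
\[
 A=(1-X)^{-1},\qquad \cO=\Gamma(A)/\Tr\omega\Gamma(A).
\]
This is a positive observable of the subsystem. Since $1-X-G=B^{-1/2}(1-U\Theta U^*)B^{-1/2}$, the operator $\tilde G=A^{1/2}GA^{1/2}$ has norm less than $1$. Moreover, $\tilde G(1-\tilde G)^{-1}$ has the same non-zero eigenvalues as $K^{1/2}(1-U\Theta U^*)^{-1}K^{1/2}\geqslant K$. So the particle number in the grand canonical state of $\tilde G$ has variance at least $v$ and mean $N+s$, where
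\[
 s=\Tr\Xi\,\Theta(1-\Theta)^{-1}.
\]
Let $\tilde q$ and $q$ be the laws of the particle number for $\tilde G$ and $G$. Lemma \ref{logc} gives
\[
 \Tr\gamma_N\cO=\tilde q(N)/q(N)\leqslant C_0\sqrt v/s
\]
with an absolute constant $C_0$.

We shall choose $X$ so that $s=s_0:=4C_0\sqrt v$ and $\Tr\omega\cO^p\leqslant C$, with $p>1$ and $C$ depending only on $\varepsilon$. Then, for a constant $C_1=C_1(\varepsilon)$,
\[
 \Tr\omega\min(\cO,C_1)\geqslant\tfrac12,\qquad \Tr\gamma_N\min(\cO,C_1)\leqslant\tfrac14 .
\]
Hence $\Delta\geqslant1/(4C_1)$, as required.

If $h\geqslant\varepsilon v$, define $\Theta$ by $\Theta(1-\Theta)^{-1}=s_0\Xi/h$. Then $s=s_0$, $\|\Theta\|\leqslant1-c$ and $\|\Theta\|_2\leqslant C$. Choose $p>1$ with $p(1-c)<1$. Bernoulli's inequality gives $A^p\leqslant(1-pX)^{-1}$ and $\Det(1-pX)\leqslant\Det(1-X)^p$. We also have $\Tr\omega\Gamma((1-X)^{-1})=\Det(1-X)/\Det(1-\Theta)$, and the same formula for $pX$. Therefore
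\[
 \Tr\omega\cO^p\leqslant\frac{\Det(1-\Theta)^p}{\Det(1-p\Theta)}\leqslant e^{C\|\Theta\|_2^2}\leqslant C .
\]

If $a\geqslant\varepsilon v$, take $A=1+\lambda P$ with $0<\lambda<1/\|k\|$. Since $PDP\geqslant k^2$,
\[
 s=\lambda\Tr PDP(1-\lambda k)^{-1}\geqslant\max\Big(\lambda a,\ \frac{\lambda\|k\|^2}{1-\lambda\|k\|}\Big).
\]
By continuity there is $\lambda$ with $s=s_0$. It satisfies $\lambda\leqslant C/\sqrt v$. Then $(\lambda\|k\|)^2/(1-\lambda\|k\|)\leqslant\lambda s_0\leqslant C$, so $\lambda\|k\|\leqslant1-c$. For $p$ close to $1$ and large $v$,
\[
 \Tr\omega\cO^p=\frac{\Det(1-\lambda k)^p}{\Det(1-((1+\lambda)^p-1)k)}\leqslant e^{C\lambda^2\Tr k(1+k)}\leqslant C .
\]
In this case $\cO$ is a function of $\cN_P$, so the lower bound holds for $\Delta^\#$. \qed

\subsection{A condensate}

In this subsection $\alpha=1$, and we normalize $G$ differently. We assume that its largest eigenvalue is $1$ and is simple, with unit eigenvector $e$. Let $K'=G(1-G)^{-1}$ on $e^\perp$. Let $\omega'=\omega[K']$ and $\cN'$ be the grand canonical state and the number operator over $e^\perp$. Put
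\[
 n'=\Tr K',\qquad v'=\Tr K'(1+K'),\qquad N_0=N-n' .
\]
Let $\sigma_t$ be the product of $\omega'$ with the state of the mode $e$ which is diagonal in its occupation number $\cN_e$ and gives it the Poisson law of mean $t$. Equivalently, $\sigma_t$ is $\omega'$ displaced by $\sqrt t\,e^{i\varphi}e$ and averaged over $\varphi$. This is Bogoliubov's c-number substitution. The size of the subsystem is measured by a capacity,
\[
 \delta=\inf\{\langle f,(1-G)f\rangle:\ Pf=0,\ \langle e,f\rangle=1\}.
\]

\begin{thm}\label{cthm}
If $N_0>0$, then, with an absolute constant $C$,
\[
 \|\gamma_N^P-\sigma_{N_0}^P\|_1\leqslant C\eta^{1/4},\qquad
 \eta=\Big(\delta+\frac1{N_0}\Big)\Big(1+\frac{v'}{N_0}\Big).
\]
\end{thm}
\pf Fix an admissible $f=e+f'$. It suffices to prove the bound with $\delta=\langle f,(1-G)f\rangle$, and we may assume $\eta\leqslant1$. Put
\[
 u=\sqrt{v'+N_0},\qquad \lambda=\frac{N_0}{\sqrt{1+\delta N_0}},\qquad \kappa=\langle f',(1+K')f'\rangle .
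\]
Then $u/\lambda=\sqrt\eta$, $N_0^{-1}\leqslant\eta$ and $\delta u^2\leqslant\eta N_0$. From $(1+\|K'\|)^2\leqslant2u^2$ we obtain
\begin{equation}
 \kappa\leqslant2u^2\delta\leqslant2\eta N_0,\qquad \|f\|^2\leqslant1+2u\delta\leqslant CN_0/\lambda .
\label{aux}
\end{equation}
For $n\in\Z$, put $\Gamma_n=1_{\{\cN=n\}}(\omega'\otimes1)$. This is $1_{\{\cN=n\}}\Gamma(G)$ times a constant independent of $n$. Its partial trace over the mode $e$ is at most $\omega'$. Chebyshev's inequality gives $\|\Gamma_N-\gamma_N\|_1\leqslant v'/N_0^2\leqslant\eta$.

{\sl Step 1.} We claim that for all $n$,
\begin{equation}
 \|\Gamma_n^P-\Gamma_N^P\|_1\leqslant C(|n-N|/\lambda+\sqrt\eta).
\label{lip}
\end{equation}
Since $\lambda\leqslant N_0$, we may assume $|n-N|\leqslant N_0$. Let $\cO$ be an observable of the subsystem with $\|\cO\|\leqslant1$. It commutes with the annihilation operator $\an=\an(f)$ and with $\an^*$. Put $y=(1-G)f$ and $\beta_n=\Tr\cO\an^*\an\Gamma_n$. From $\an\Gamma_n=\Gamma_{n-1}\an(Gf)$ we get
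\[
 \beta_n-\beta_{n-1}=\|f\|^2\Tr\cO\Gamma_{n-1}-\Tr\an(y)\cO\an^*\Gamma_{n-1}.
\]
Since $y\perp e$,
\[
 \Tr\an(y)\an^*(y)\Gamma_n\leqslant\langle y,(1+K')y\rangle=\delta .
\]
Also $\Tr\an\an^*\Gamma_n\leqslant1+\Tr\omega'|n-\cN'|+\kappa\leqslant CN_0$. By the Schwarz inequality and (\ref{aux}), the increments of $\beta_n$ in our range are at most $CN_0/\lambda$.

We now remove the weight $\an^*\an$. With $\an_0=\an(e)$ and $\an_1=\an(f')$,
\[
 \an^*\an-N_0=(\cN_e-N_0)+\an_0^*\an_1+\an_1^*\an_0+\an_1^*\an_1 .
\]
Write $\|A\|_{(n)}=\|A\Gamma_n^{1/2}\|_2$. On the range of $\Gamma_n$ we have $\cN_e=n-\cN'$, so $\|\cN_e-N_0\|_{(n)}\leqslant|n-N|+u$. Wick's rule for $\omega'$ bounds $\|\an_1^*\an_1\|_{(n)}$ and $\|\an_1\an_1^*\|_{(n)}$ by $2\kappa$. The Schwarz inequality then bounds each mixed term by $C\sqrt{N_0\kappa}$. Hence
\[
 |\beta_n-N_0\Tr\cO\Gamma_n|\leqslant\|\an^*\an-N_0\|_{(n)}\leqslant|n-N|+C\sqrt\eta\,N_0 .
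\]
Together with the bound on the increments, this proves (\ref{lip}).

{\sl Step 2.} Put $R=\sqrt{u\lambda}\geqslant u$, so that $u/R=R/\lambda=\eta^{1/4}$. Let $\bar\sigma$ be the average of $\sigma_t$ over $t\in[N_0,N_0+R]$. Let $q$ be the corresponding average of the Poisson laws $\pi_t$, regarded as a law on $\Z$. From $\partial_t\pi_t(j)=\pi_t(j-1)-\pi_t(j)$ we get $\sum_j|q(j)-q(j-1)|\leqslant2/R$. With $\bar n=\lfloor n'\rfloor$,
\[
 \bar\sigma=q(\cN_e)(\omega'\otimes1),\qquad \sum_nq(n-\bar n)\Gamma_n=q(\cN_e+\cN'-\bar n)(\omega'\otimes1).
\]
The trace distance of these two operators is at most $(2/R)\Tr\omega'|\cN'-\bar n|\leqslant Cu/R$. Moreover $\sum_nq(n-\bar n)|n-N|\leqslant CR$. So (\ref{lip}) gives $\|\gamma_N^P-\bar\sigma^P\|_1\leqslant C\eta^{1/4}$.

{\sl Step 3.} The effect of a displacement by $x$ on the subsystem depends only on $Px$, and $Pe=-Pf'$. In passing from $\sigma^P_{N_0}$ to $\sigma_t^P$, we may therefore replace the additional displacement along $e$ by the displacement $x=-(\sqrt t-\sqrt{N_0})e^{i\varphi}f'$. This changes $\omega'$ in trace norm by at most
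\[
 2\|[\an^*(x),\omega']\|_1=2\|\an^*((1-G)x)\omega'\|_1\leqslant2\langle x,(1-G)x\rangle^{1/2}.
\]
Hence $\|\bar\sigma^P-\sigma_{N_0}^P\|_1\leqslant2R\sqrt{\delta/N_0}\leqslant2\eta^{1/4}$. \qed

\noindent{\sl Remark : } We do not claim that the exponent $1/4$ is optimal. If several modes are macroscopically occupied, Theorem \ref{gthm}(i) still decides whether the grand canonical state is a valid approximation. When it is not, we do not construct a substitute for $\sigma_{N_0}$.

\section{Thermodynamic limits}

In this section $P$ is multiplication by the indicator of $\Lambda$. Measuring the positions in $\gamma_N$, $\omega$ and $\sigma_{N_0}$ yields $\mu_{L,N}$, $\mu^{\rm gc}_{L,N}$ and $\mu^{\rm cond}_{L,N}$, respectively. Translation invariance gives
\begin{equation}
 a=v|\Lambda|/V .
\label{trans}
\end{equation}

\begin{lem}\label{cont}
Let $A,A'\geqslant0$ be of trace class. For fermions, assume $A,A'\leqslant1-c$ with $c>0$. Then $\|\omega[A]-\omega[A']\|_1\leqslant C\|A-A'\|_1$, where $C$ depends only on $c$.
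\end{lem}
\pf The derivative of $\Gamma(A(1+\alpha A)^{-1})$ in the direction $|x\rangle\langle x|$ is $\an^*(y)\Gamma(A(1+\alpha A)^{-1})\an(y)$, where $y=(1+\alpha A)^{-1}x$. This is a positive operator. Hence the derivative of $\omega[A]$ has trace norm at most $2\langle y,(1+\alpha A)y\rangle\leqslant C\|x\|^2$. Diagonalize $A'-A$ and integrate along the segment. \qed

\noindent{\sl Proof of Theorem \ref{low} : }
By \cite[Section 3]{TI}, $z_N$ converges to the fugacity of $\mu_\rho$, which is less than $1$ for bosons. So $m$ is bounded and $v\asymp V$. For fermions, $a\leqslant w(P)\leqslant N|\Lambda|/V$ and $a^2/w(P)\leqslant I\leqslant a$. For bosons, $a/m\leqslant w(P)\leqslant a\leqslant I\leqslant2ma$. Thus $a$, $w(P)$ and $I$ are all of order $|\Lambda|$. Theorem \ref{gthm}(ii) and the Remark after it give the two bounds for $\mu^{\rm gc}_{L,N}$.

The convolution kernel $K_L(x)$ is the $L$-periodization of the Schwartz function whose Fourier transform is $z_Ne^{-\beta|p|^2}/(1-\alpha z_Ne^{-\beta|p|^2})$. The Schwartz seminorms are bounded uniformly in $L$. For $\Lambda=\ell\Lambda_0$, with translations taken on the torus, it follows that
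\[
 \frac b{|\Lambda|}=\int_{\Lambda_L}|K_L(x)|^2\,\frac{|\Lambda\setminus(\Lambda+x)|}{|\Lambda|}\,dx\to0 .
\]
Theorem \ref{gthm}(iii) and (\ref{trans}) give the constant.

It remains to replace $\mu^{\rm gc}_{L,N}$ by $\mu_{N/V}$. Fix $\kappa'\in(\kappa,1)$. For $x,y\in\Lambda_{\kappa'L}$, the periodic images contribute $O(L^{-j})$ to $K_L(x-y)$ and to each of its derivatives, for every $j$. After multiplication by smooth cutoffs, this contribution has trace norm $O(L^{-j})$ for every $j$. The same estimate on the diagonal shows that $z_N$ differs from the fugacity of $\mu_{N/V}$ by $O(L^{-j})$. Lemma \ref{cont} now gives $\|\mu^{\rm gc}_{L,N}-\mu_{N/V}\|_\Lambda=O(L^{-j})$ for every $j$. \qed

\noindent{\sl Proof of Theorem \ref{high} : }
We use the following consequence of the dominated convergence of Riemann sums \cite[Section 3]{TI2}. If $z\leqslant1$ and $z\to1$, the kernel of $zG_L(1-zG_L)^{-1}$ with the constant mode removed converges locally uniformly to that of $K=e^{\beta\triangle}(1-e^{\beta\triangle})^{-1}$. The operators are positive and the traces over a bounded set converge. So their compressions to such a set converge in trace norm.

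We begin with (iii). Here $N_0\asymp V$ and $v'=v_L\geqslant cV$. Take $f(x)=V^{1/2}\ell^{-d}\phi((x-x_0)/\ell)$, where $x_0$ is the centre of the cube and $\phi$ is a fixed smooth function of integral $1$ supported in the unit cube. Since $1-G_L\leqslant-\beta\triangle_L$, we get $\delta\leqslant CV\ell^{-d-2}$. Hence $\eta\leqslant Cv_L/\ell^{d+2}$, and Theorem \ref{cthm} gives the upper bound.

For the converse, let $\Lambda$ be the complement of the cube ${\cal C}$. Suppose that along a subsequence $\ell^{d+2}=O(v_L)$ and the distance tends to $0$. Then $\ell=o(L)$. So the upper bound applies to the window ${\cal C}$, with a cube of side $L/4$ in its complement. It shows that the two laws of the number $\cN_{\cal C}$ of points in ${\cal C}$ are asymptotically equal in variation. Under $\gamma_N$ we have $\cN_\Lambda=N-\cN_{\cal C}$. It follows that, under $\sigma_{N_0}$, the laws of
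\[
 N-\cN_{\cal C}\qquad\mbox{and}\qquad \cN-\cN_{\cal C}
\]
are asymptotically equal in variation. They have the same mean.

Consider a quasi-free state $\omega[A]$ displaced by a vector $x$. Its particle number has variance $\Tr A(1+A)+\langle x,(1+2A)x\rangle$. Its fourth cumulant is at most $C(1+\|A\|)^2$ times this variance. Both facts are seen mode by mode from the generating function.

For the compression $A$ of $K_L'$ to ${\cal C}$, we have $\Tr A\leqslant C\ell^d$ and $\|A\|\leqslant C\ell^2$. To see the second bound, use that $K_L'$ is at most $1/\beta|p|^2$ at momentum $p\neq0$, and split the momenta at $|p|=1/\ell$. A unit vector supported in ${\cal C}$ has squared Fourier coefficients at most $\ell^d/V$, and $V^{-1}\sum_{0<|p|\leqslant1/\ell}|p|^{-2}\leqslant C\ell^{2-d}$.

Thus $\Var\cN_{\cal C}\leqslant C\ell^{d+2}$. Since also $\|K_L'\|^2\leqslant v_L$, the fourth central moments of $\cN_{\cal C}$ and of $\cN$ are $O(v_L^2)$. The variances of the two laws above must then differ by $o(v_L)$. But translation invariance of $\sigma_{N_0}$ gives
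\[
 \Var(\cN-\cN_{\cal C})-\Var\cN_{\cal C}=(1-2\ell^d/V)(v_L+N_0),
\]
a contradiction. This proves (iii).

Next we prove (i). Let $\rho>\rho_c$. By (iii) we may replace $\mu_{L,N}$ by $\mu^{\rm cond}_{L,N}$. The state $\sigma_{N_0}^P$ is the phase average of $\omega[PK_L'P]$ displaced by $\sqrt{N_0/V}\,1_\Lambda$, and $N_0/V\to\rho-\rho_c$. By Lemma \ref{cont} and the strong continuity of the displacement operators, it converges in trace norm. The limit has the point process (\ref{bec}).

Let $\rho=\rho_c$. Then $z_N\to1$, since otherwise the density would be less than $\rho_c$ along a subsequence. The non-constant modes therefore carry the whole density, and $m=o(V)$. Lemma \ref{bos} and (\ref{trans}) give $J/v\leqslant2m|\Lambda|/V\to0$, hence $\Delta\to0$. As $PK_LP\to PKP$ in trace norm, Lemma \ref{cont} completes the proof of (i).

Finally we prove (ii). Write $z=z_N=1-1/m$. We first show that $m=O(L^2)$. We have $N=\sum_{n\geqslant1}z^n\Tr G_L^n$, and Poisson summation gives $\Tr G_L^n\geqslant\max(1,V(4\pi\beta n)^{-3/2})$. If $m\geqslant2L^2$, then
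\[
 N\geqslant\sum_{n\leqslant L^2}\Big(1-\frac nm\Big)\frac V{(4\pi\beta n)^{3/2}}+\sum_{n>L^2}z^n\geqslant\rho_cV-CL^2+\frac m3 .
\]
So $m=O(L^2)$ in all cases.

We may assume $\ell\leqslant L/2$ for the upper bound. Let $e_p$ be a normalized plane wave and $K_p$ the corresponding eigenvalue of $K_L$. Let $f$ be $e_p$ times a cutoff which equals $1$ on $\Lambda$, vanishes outside the doubled cube, and has gradient $O(1/\ell)$. Since $PB_P^{-1}P\leqslant B^{-1}=1-zG_L$,
\begin{align*}
 \|\Pi e_p\|^2&=(1+K_p)\langle Pe_p,B_P^{-1}Pe_p\rangle\leqslant(1+K_p)\langle f,(1-zG_L)f\rangle\\
 &\leqslant\frac CV(1+K_p)\big(\ell+\ell^3\min(1,1-z+|p|^2)\big)\leqslant C\,\frac{m\ell+\ell^3}V .
\end{align*}
This is $O(\ell/L)$, uniformly in $p$. Hence $J\leqslant2\Tr\Pi D=O(v\ell/L)$, and Lemma \ref{bos}(iii) gives the upper bound. If $\ell/L\not\to0$, then $a/v\not\to0$ by (\ref{trans}), and the Remark after Theorem \ref{gthm} applies. \qed

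\section{Para-particles and composite particles}

We first relate Theorem \ref{gthm} to the abstract theorem of \cite{TI}. That theorem concerns the ratio of the $N$-particle partition functions of $G^{1/2}AG^{1/2}$ and $G$, where $0\leqslant A\leqslant1$. On $\H\oplus\H$, consider $G\oplus0$ and the projection
\[
 P=\begin{pmatrix}1-A&\sqrt{A(1-A)}\\ \sqrt{A(1-A)}&A\end{pmatrix}.
\]
The ratio equals $\Tr\gamma_N\Gamma(Q)$, and $\Gamma(Q)$ is the vacuum projection of the subsystem. Since $I\leqslant2ma$, Theorem \ref{gthm}(ii) gives
\[
 \big|\Tr\gamma_N\Gamma(Q)-\Det(1+\alpha(1-A)K)^{-\alpha}\big|\leqslant C\,\frac{1+\Tr(1-A)D}v .
\]
No convergence of the data is assumed here. Under the hypotheses of \cite[Theorem 3.1]{TI}, the right-hand side is $O(1/N)$. The parameters $\alpha=\pm1/n$ are covered by taking the direct sum of $n$ copies of $G/n$. Our method does not address the other values of $\alpha$ allowed in \cite{TI}.

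It is shown in \cite[Section 4]{TI} that the process of $N$ para-particles of order two is the superposition of two independent ordinary processes, with $\lceil N/2\rceil$ and $\lfloor N/2\rfloor$ points. The upper bounds of Section 2 apply to each of them. Hence these processes converge to $\mu_{\rho/2}*\mu_{\rho/2}$ in total variation on bounded sets, at every density. This includes para-bosons with $\rho\geqslant2\rho_c$, which are excluded in \cite{TI,TI3}.

The composite particles of \cite[Section 5]{TI} form the canonical process of the translation invariant operator $G=\varphi_L\varphi_L^*$, where $\varphi_L$ is convolution with the molecular ground state. In the range of densities considered there, the fugacity converges, $m$ is bounded and $v\asymp V$. The first paragraph of the proof of Theorem \ref{low} therefore applies. The distance from the grand canonical process is of exact order $|\Lambda|/V$ on every window with $|\Lambda|\geqslant C$.

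\appendix
\section{Complex integrals and log-concave laws}

\begin{lem}\label{chi}
Let $\chi$ be the centred characteristic function of a sum of independent Bernoulli variables, or of independent geometric variables with means at most $m$. Let $v$ be the variance of the sum. There is $r_0>0$ such that
\[
 |\chi(\theta)|\leqslant e^{-cv\theta^2}\quad(|\theta|\leqslant\pi),\qquad
 \log\chi(\theta)=-\tfrac12v\theta^2+O(v|\theta|^3)\quad(|\theta|\leqslant r_0).
\]
The constants depend only on $m$. For fixed $0<r\leqslant r_0$ and large $v$,
\begin{gather*}
 \int_{-\pi}^{\pi}\chi\,d\theta=\sqrt{2\pi/v}\,(1+O(v^{-1/2})),\qquad
 \int_{-r}^r\theta\chi\,d\theta=O(v^{-3/2}),\\
 \int_{-r}^r\theta^2\chi\,d\theta=\sqrt{2\pi}\,v^{-3/2}(1+O(v^{-1/2})).
\end{gather*}
\end{lem}
\pf The first two estimates are obtained by summing the one-mode estimates of \cite[Lemma A.1]{TI}. They imply $|\chi(\theta)-e^{-v\theta^2/2}|\leqslant Cv|\theta|^3e^{-cv\theta^2}$ for $|\theta|\leqslant r_0$. Integration gives the rest. \qed

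The following facts are standard. They apply to any convergent sum of independent geometric variables, because log-concavity is preserved by convolutions and limits.

\begin{lem}\label{logc}
Let $q$ be a log-concave law on $\Z$ with mean $\bar x$ and variance $s^2\geqslant C$. Let $n_*$ be an integer nearest to $\bar x$. Then, with absolute constants,
\[
 q(n)\leqslant\frac Cs\,e^{-c|n-\bar x|/s},\qquad q(n_*)\geqslant\frac cs,\qquad |q(n)-q(n_*)|\leqslant C\,\frac{|n-n_*|}{s^2}.
\]
\end{lem}
\pf Let $q_0=q(n_0)$ be the maximum of $q$. There are at most $e/q_0$ points where $q\geqslant q_0/e$. By log-concavity, $q(n)\leqslant q_0\exp(1-q_0|n-n_0|/e)$. Hence $s$ and $|\bar x-n_0|$ are at most $C/q_0$. Chebyshev's inequality gives $q_0\geqslant c/s$. The first bound follows.

Let $T$ have law $q$. Since $q\leqslant C/s$, we have $\E(T-\bar x)_+=\E(T-\bar x)_-\geqslant2c_1s$ for some $c_1>0$. By the Schwarz inequality, each of the events $\pm(T-\bar x)>c_1s$ has probability at least $c_1^2$. In view of the first bound, each of them contains a point $n_\pm$ with $q(n_\pm)\geqslant c/s$. So $q\asymp1/s$ on $[n_-,n_+]$. By concavity, the increments of $\log q$ are $O(1/s)$ on $|n-n_*|\leqslant c_1s/2$. This proves the last bound for such $n$. For the other $n$ it follows from $q\leqslant C/s$. \qed

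\begin{thebibliography}{99}
\bibitem{AFY} I. Armend\'ariz, P. A. Ferrari and S. Yuhjtman, Gaussian random permutation and the boson point process, arXiv:1906.11120.
\bibitem{BAT} S. Barthelm\'e, P.-O. Amblard and N. Tremblay, Asymptotic equivalence of fixed-size and varying-size determinantal point processes, arXiv:1803.01576.
\bibitem{BC} F. G. S. L. Brand\~ao and M. Cramer, Equivalence of statistical mechanical ensembles for non-critical quantum systems, arXiv:1502.03263.
\bibitem{BCa} S. L. Braunstein and C. M. Caves, Statistical distance and the geometry of quantum states, Phys. Rev. Lett. {\bf 72} (1994) 3439--3443.
\bibitem{DDG} G. De Palma, A. De Pasquale and V. Giovannetti, Universal locality of quantum thermal susceptibility, arXiv:1611.05738.
\bibitem{DNR} A. Deuchert, M. Napi\'orkowski and B. Ruba, Random field approximation and local counting statistics for the weakly interacting thermal Bose gas, arXiv:2609.12804.
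\bibitem{DF} P. Diaconis and D. A. Freedman, Conditional limit theorems for exponential families and finite versions of de Finetti's theorem, J. Theoret. Probab. {\bf 1} (1988) 381--410.
\bibitem{E} N. Eisenbaum, A Cox process involved in the Bose--Einstein condensation, Ann. Henri Poincar\'e {\bf 9} (2008) 1123--1140.
\bibitem{ST} T. Shirai and Y. Takahashi, Random point fields associated with certain Fredholm determinants I, J. Funct. Anal. {\bf 205} (2003) 414--463.
\bibitem{TI} H. Tamura and K. R. Ito, A canonical ensemble approach to the fermion/boson random point processes and its applications, arXiv:math-ph/0501053.
\bibitem{TI2} H. Tamura and K. R. Ito, A random point field related to Bose--Einstein condensation, arXiv:math-ph/0509071.
\bibitem{TI3} H. Tamura and K. R. Ito, Random point fields for para-particles of any order, arXiv:math-ph/0604045.
\bibitem{Ta} H. Tasaki, On the local equivalence between the canonical and the microcanonical distributions for quantum spin systems, arXiv:1609.06983.
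\bibitem{V1} Q. Vogel, Emergence of interlacements from the finite volume Bose soup, arXiv:2011.02760.
\bibitem{V2} Q. Vogel, Fluctuations for the critical free Bose gas, arXiv:2605.09180.
\bibitem{XMCW} G. Xun, R. Masaoka, W. Cao and H. Watanabe, Local-channel inequivalence within analytic symmetry-broken phases, arXiv:2611.26139.
\end{thebibliography}

\end{document}
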